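\documentclass[reqno,11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,a4}

\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\n}{{\sf n}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{Intransitivity of coalescence on the real line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In linear coalescence the real line is divided into alternately red and blue intervals of independent lengths, and any interval shorter than both its neighbours changes colour and merges with them. One length distribution beats another if its colour eventually takes over the line. Balister, Bollob\'as, Lee and Narayanan (2019) gave Monte Carlo evidence that this relation is not transitive. We prove this, and show that every finite oriented graph occurs as the pattern of wins and ties among distributions arbitrarily close to the exponential. The proof is based on a positivity property of renewal densities, which determines the winner even when its initial advantage is arbitrarily small.
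\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Given two probability densities $f_R,f_B$ on $(0,\infty)$ with finite means, divide the real line into consecutive intervals
\[
\cdots+R_{-1}+B_{-1}+R_0+B_0+R_1+B_1+\cdots
\]
of independent lengths. The intervals $R_i$ are red and their lengths have density $f_R$, while the $B_i$ are blue and their lengths have density $f_B$. An interval that is shorter than both its neighbours may be \emph{recoloured}, after which the three intervals form a single one. In \emph{linear coalescence} this step is repeated in any order which is \emph{complete}, meaning that every interval that becomes recolourable is eventually recoloured. The model was proposed by Holroyd and studied by Balister et al.~\cite{BBLN}. Pairing the endpoints of each recoloured interval gives a stable matching in the sense of~\cite{HPPS}. The symmetric case $f_R=f_B$ is a solvable model of coarsening, see~\cite{BDG}, and belongs to the family of hierarchical coalescence processes, see~\cite{FMRT}.

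It is shown in~\cite{BBLN} that one of three outcomes has probability one, whatever the order of recolourings. Either every point is eventually red, or every point is eventually blue, or every point changes colour infinitely often. In the first case we say that red \emph{wins} and write $f_R\rhd f_B$. By symmetry the second case is equivalent to $f_B\rhd f_R$. The third is called a \emph{tie}. Holroyd asked which notion of advantage decides the outcome. The criteria in~\cite{BBLN} require the advantage to be substantial. For example, when red lengths equal one and blue lengths are uniform on $[0,1+\gamma]$, they give the winner for $\gamma\le0.1216$ and for $\gamma\ge6.048$, whereas simulations place the transition near $1.17$.

Our subject is a more basic question, namely whether distributions can be ranked by strength at all. Claim~2.4 of~\cite{BBLN} states, `with very high confidence', that there are three distributions with $f_1\rhd f_2\rhd f_3\rhd f_1$. The claim is reduced there to bounds on integrals of very high dimension, and these are estimated by Monte Carlo simulation but not proved. We give a proof, and show that $\rhd$ obeys no constraint on finite sets other than asymmetry. By an \emph{oriented graph} we mean a directed graph without loops in which any two vertices are joined by at most one arc.

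\begin{thm}\label{T:main}
For every oriented graph on $\{1,\dots,k\}$ and every $\eps>0$ there are distinct smooth probability densities $f_1,\dots,f_k$ on $(0,\infty)$, all of mean one, such that
\[
f_i\rhd f_j\quad\text{if and only if there is an arc from $i$ to $j$.}
\]
They can be chosen so that $|e^xf_i(x)-1|\le\eps$ for all $x>0$, and $f_i(x)=e^{-x}$ for all $x\ge\eps$.
\end{thm}

\begin{remark}\
\begin{itemize}
\item[(a)] The directed triangle gives Claim~2.4 of~\cite{BBLN}. No part of our proof uses a computer.
\item[(b)] If $i$ and $j$ are not adjacent, then $f_i$ and $f_j$ tie. In particular, tying is not an equivalence relation.
\item[(c)] It follows that the winner cannot be determined by comparing the values of any real functional at $f_R$ and $f_B$, even in a small neighbourhood of the exponential density.
\item[(d)] For tournaments the densities are given by an explicit formula, see~\eqref{E:family}. In this family the winner is decided by the leading term of $\E[(X\vee Y)\operatorname{sgn}(X-Y)]$, where $X,Y$ are independent with densities $f_R,f_B$. The short intervals therefore behave like intransitive dice, for which the analogue of Theorem~\ref{T:main} goes back to Moon and Moser~\cite{MM}.
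\end{itemize}
\end{remark}

\section{Preliminaries and outline of the proof}\label{S:prelim}

A \emph{word} is a finite sequence of adjacent intervals of alternating colours, called its \emph{letters}. We write $|w|$ for the total length of a word $w$, and $+$ for concatenation. We always assume that distinct subwords have distinct lengths, which only excludes null sets. Recolourings in a word are defined as on the line, except that the two end intervals are never recoloured.

We use the following facts from Lemmas~3.1 and~3.2 of~\cite{BBLN}. The number $\n_x(w)$ of times a point $x$ changes colour is the same for all maximal sequences of recolourings of $w$. Hence so is the final state, called the \emph{closure} of $w$. The number $\n_x(w)$ does not decrease when $w$ is extended on either side. As $w$ increases to the whole line it converges to a limit $\n_x\le\infty$, which is the number of colour changes of $x$ under any complete sequence of recolourings.

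We write $\hat f(s)=\int_0^\infty e^{-sx}f(x)\,dx$ for the Laplace transform, and $K$ for finite constants which may change from line to line. Differential equations hold almost everywhere, for locally absolutely continuous functions.

The proof has four parts. In Section~\ref{S:words} we remove intervals in order of increasing length, and derive equations for the renewal densities at the time $t$ when all lengths up to $t$ have gone. These equations preserve certain inequalities, so that the difference $D_t$ of the blue and red renewal densities evolves by a positive kernel. In Section~\ref{S:ampl} we deduce that red wins as soon as $D_T$ is positive at a single time $T$. The growth of an infinitesimal bias around the self-similar state of the symmetric model was computed by Bray and Derrida~\cite{BD}; here we need to follow the bias until one colour has won. In Section~\ref{S:pert} we find the sign of $D_T$ for a family of perturbations of the exponential density. It is given by an antisymmetric bilinear form, which is enough to produce all tournaments. In Section~\ref{S:ties} we obtain the ties by a topological argument.

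\section{Finite words}\label{S:words}

Given a word $w$, we repeatedly select its shortest interval. If this is not an end interval we recolour it, and otherwise we stop. The lengths of the selected intervals increase, and we call the last of them the \emph{lifetime} $\lambda(w)$. For $t<\lambda(w)$ let $w(t)$ be the state after all recolourings of length at most $t$. Every interval of $w(t)$ is longer than $t$.

We call $w$ a \emph{block} if the procedure ends with a single interval, and a \emph{$t$-block} if $\lambda(w)>t$ and $w(t)$ is a single interval. The end letters of a block have the same colour, which we call the colour of the block.

\begin{lemma}\label{L:factor}\
\begin{itemize}
\item[(a)] We have $\lambda(w)>t$ if and only if $w$ is a concatenation of $t$-blocks of alternating colours. In this case the $t$-blocks are the subwords occupying the intervals of $w(t)$.
\item[(b)] We have $\lambda(w)=u<|w|$ if and only if $w$ is a concatenation, in either order, of a block of length $u$ and a word of lifetime greater than $u$.
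\end{itemize}
\end{lemma}

\begin{proof}
(a) Suppose that $\lambda(w)>t$. The endpoints of an interval $I$ of $w(t)$ have not been removed, so no interval adjacent to them has been selected. The steps performed inside $I$ are therefore those of the procedure for the subword occupying $I$, which is thus a $t$-block. Conversely, in a $t$-block the shortest interval is never an end interval as long as its length is at most $t$. For a concatenation of $t$-blocks the procedure up to time $t$ therefore just interleaves the procedures of the separate blocks.

(b) Take $t<u$ so close to $u$ that no subword has length in $(t,u)$. By~(a), each of the two statements says that $\lambda(w)>t$ and that $w(t)$ has at least two intervals, with one end interval of length $u$ and all other intervals longer.
\end{proof}

From now on $f_R$ and $f_B$ are bounded and strictly positive. Give a word the weight obtained by multiplying the values of $f_R$ and $f_B$ at the lengths of its red and blue letters. The \emph{density} at $x$ of a class of words is obtained by integrating the weight over the $j$-letter words of length $x$ in the class, with respect to the first $j-1$ lengths, and summing over $j\ge1$. Among the words with $\lambda(w)>t$, let
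\begin{itemize}
\item $P_t$ be the density of those beginning and ending with a red letter,
\item $Q_t$ be the density of those beginning and ending with a blue letter,
\item $U_t$ be the density of those beginning with a red and ending with a blue letter.
\end{itemize}
By reflection, the remaining class also has density $U_t$. Note that $P_t$ and $Q_t$ vanish on $(0,t]$, and $U_t$ vanishes on $(0,2t]$. Finally let $A$ be the density of blue blocks and $C$ that of red blocks. Then $A(x)\le Q_t(x)$ and $C(x)\le P_t(x)$ for $t<x$, with equality if $x/2\le t<x$.

Sorting the words with $\lambda(w)\le t$ by their lifetime, Lemma~\ref{L:factor}(b) gives, for $x>t$,
\begin{equation}\label{E:sieve}
\begin{aligned}
P_t(x)&=P_0(x)-2\int_0^tC(u)\,U_u(x-u)\,du,\\
Q_t(x)&=Q_0(x)-2\int_0^tA(u)\,U_u(x-u)\,du,\\
U_t(x)&=U_0(x)-\int_0^t\big(A(u)P_u(x-u)+C(u)Q_u(x-u)\big)\,du.
\end{aligned}
\end{equation}
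These equations have the form of Buchstab's identity, and the next lemma uses them as in the linear sieve, where upper and lower bounds feed into each other, see~\cite{FI}. For the rest of this section and the next we assume that
\begin{equation}\label{E:H}
P_0(x)-\tfrac12,\quad Q_0(x)-\tfrac12\quad\text{and}\quad\tfrac12-U_0(x)\quad\text{lie in $[0,Ke^{-2x}]$ for all $x>0$.}
\end{equation}
In particular $A$ and $C$ are bounded. Let $E,G,N$ solve the linear system
\begin{equation}\label{E:EGN}
E'=-2CN,\qquad G'=-2AN,\qquad N'=-AE-CG,
\end{equation}
with $E(0)=G(0)=N(0)=\frac12$, and put
\[
p_t=P_t-E(t),\qquad q_t=Q_t-G(t),\qquad v_t=N(t)-U_t.
\]

\begin{lemma}\label{L:cone}
Locally uniformly in $t$, the functions $p_t,q_t,v_t$ are $O(e^{-2x})$. We have $p_t,q_t\ge0$ on $(t,\infty)$ and $v_t\ge0$ on $(0,\infty)$. Moreover $E,G,N>0$ and $N^2=EG$.
\end{lemma}

\begin{proof}
By~\eqref{E:sieve} and~\eqref{E:EGN} we have, for $x>t$,
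\begin{equation}\label{E:dev}
\begin{aligned}
p_t(x)&=p_0(x)+2\int_0^tC(u)\,v_u(x-u)\,du,\\
q_t(x)&=q_0(x)+2\int_0^tA(u)\,v_u(x-u)\,du,\\
v_t(x)&=v_0(x)+\int_0^t\big(A(u)p_u(x-u)+C(u)q_u(x-u)\big)\,du.
\end{aligned}
\end{equation}
For $t$ in a bounded interval the three functions are bounded. Gronwall's lemma, applied to the supremum of $e^{2x}(|p_u|+|q_u|+|v_u|)(x)$ over $u\le t$ and $x\le X$, gives a bound independent of $X$. This is the first claim.

The functions $E,G,N$ are therefore the limits of $P_t,Q_t,U_t$ at infinity, and so they are nonnegative. Hence $v_t=N(t)\ge0$ on $(0,2t]$. Let $M(t)$ be the supremum, over $u\le t$, of the negative parts of $p_u,q_u$ on $(u,\infty)$ and of $v_u$ on $(0,\infty)$. The last line of~\eqref{E:dev} is needed only for $x>2t$, where $x-u>u$. Using~\eqref{E:H} we get $M(t)\le K\int_0^tM(u)\,du$, and so $M=0$.

Two-letter words show that $U_t$ is not identically zero, whence $N(t)>0$. Finally $(N^2-EG)'=0$ by~\eqref{E:EGN}.
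\end{proof}

We can now normalise. Put
\[
g=\frac NE=\frac GN,\qquad\alpha=\frac Ag,\qquad\beta=gC,\qquad\sigma=\alpha+\beta,\qquad\delta=\alpha-\beta,
\]
so that
\begin{equation}\label{E:rates}
N'=-\sigma N,\qquad E'=-2\beta E,\qquad g'=-\delta g,\qquad N\delta=AE-CG.
\end{equation}
With $g=g(t)$, define
\[
D_t=Q_t/g-gP_t,\qquad S_t=Q_t/g+gP_t-2U_t,\qquad m(t)=\int_t^\infty D_t(x)\,dx.
\]
Both $D_t$ and $S_t$ vanish on $(0,t]$. On $(t,\infty)$ they equal $q_t/g-gp_t$ and $q_t/g+gp_t+2v_t$, respectively. For $x>t$ we also set
\[
W_t(x)=q_t(x)/g+gp_t(x)+2v_t(x-t),
\]
which is nonnegative by Lemma~\ref{L:cone}. One may think of $\alpha$ and $\beta$ as the rates at which blue and red intervals are recoloured, and of $m$ as the red fraction of the line minus the blue fraction. We do not rely on this interpretation.

\begin{lemma}\label{L:ident}\
\begin{itemize}
\item[(a)] For $0\le T\le t<x$,
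\begin{equation}\label{E:D}
D_t(x)=D_T(x)+\int_T^t\delta(u)W_u(x)\,du,
\end{equation}
and $D_t(x)\to\delta(x)$ as $t\nearrow x$.
\item[(b)] The function $S_t$ is a probability density with mean $(1-m(t)^2)/(4N(t))$, and $2tN(t)\le1-|m(t)|$. If $f_R$ and $f_B$ have the same mean, then $m(0)=0$.
\item[(c)] We have $m'=2tN\delta$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By~\eqref{E:sieve} and~\eqref{E:rates},
\[
\partial_tD_t(x)=\delta\,\big(Q_t(x)/g+gP_t(x)-2U_t(x-t)\big)=\delta\,W_t(x).
\]
The limit follows because $Q_t(x)=A(x)$ and $P_t(x)=C(x)$ for $x/2\le t<x$.

(b) Let $\rho$ and $\gamma$ be the densities of red and blue $t$-blocks. Lemma~\ref{L:factor}(a) gives, for $s>0$,
\begin{equation}\label{E:renewal}
1+\hat U_t=\frac1{1-\hat\rho\hat\gamma},\qquad\hat P_t=\frac{\hat\rho}{1-\hat\rho\hat\gamma},\qquad\hat Q_t=\frac{\hat\gamma}{1-\hat\rho\hat\gamma}.
\end{equation}
By Lemma~\ref{L:cone} the functions $s(1+\hat U_t)$, $s\hat P_t$ and $s\hat Q_t$ are analytic near $s=0$, where they take the values $N,E,G$. Hence $r=g\hat\rho$ and $b=\hat\gamma/g$ are the Laplace transforms of probability densities on $(t,\infty)$ with finite means $\mu_R,\mu_B\ge t$, and $N(\mu_R+\mu_B)=1$. Now
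\[
\hat D_t=\frac{b-r}{1-rb},\qquad\hat S_t=1-\frac{(1-r)(1-b)}{1-rb}.
\]
Letting $s\searrow0$ in the first formula gives $m=N(\mu_R-\mu_B)$, so that $2N\mu_R=1+m$ and $2N\mu_B=1-m$. The second shows that the nonnegative function $S_t$ has mass one and mean $N\mu_R\mu_B$. At $t=0$ we have $\rho=f_R$, $\gamma=f_B$ and $g=1$. All the claims follow.

(c) As $W_t(x)=S_t(x)+2v_t(x-t)-2v_t(x)$, we have
\[
\int_t^\infty W_t(x)\,dx=1+2\int_0^tv_t(x)\,dx=1+2tN.
\]
Part~(a) and Fubini's theorem give $m'=-\delta+\delta(1+2tN)$.
\end{proof}

\section{Amplification}\label{S:ampl}

In this section we prove the following criterion, which places no lower bound on the size of the advantage.

\begin{prop}\label{P:ampl}
Assume~\eqref{E:H}, and suppose that there is $T>0$ such that $D_T(x)>0$ for all $x>T$. Then red wins.
\end{prop}

\begin{proof}
We proceed in four steps.
\smallskip

{\bf Step 1:} For $T\le t<x$ we have $0\le D_t(x)\le\delta(x)$. Moreover $\int_T^\infty\delta=\infty$.
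\smallskip

By Lemma~\ref{L:ident}(a), on $(T,\infty)$ the function $\delta$ solves the Volterra equation
\[
\delta(x)=D_T(x)+\int_T^x\delta(u)W_u(x)\,du.
\]
The kernel is nonnegative and locally bounded, so $\delta\ge0$ there, and~\eqref{E:D} gives the first claim. Consequently $m$ is nondecreasing and $g$ is nonincreasing on $[T,\infty)$. For every $t\ge T$ we get $\int_t^\infty\delta\ge m(t)\ge m(T)>0$, which forces the integral to diverge.
\smallskip

{\bf Step 2:} $m(t)\to1$ as $t\to\infty$.
\smallskip

From~\eqref{E:sieve} and~\eqref{E:rates} we find, for $x>t$,
\[
\partial_tS_t(x)=\sigma S_t(x-t)+\delta\,\big(D_t(x)-D_t(x-t)\big),
\]
and $S_t(x)\to\sigma(x)$ as $t\nearrow x$. Let $I(t)$ and $J(t)$ be the first and second moments of $S_t$. For $t\ge T$, Fubini's theorem and Step~1 give
\[
J'=-\sigma t^2+\sigma\,(J+2tI+t^2)-\delta\int_t^\infty(2tx+t^2)D_t(x)\,dx\le\sigma J+2\sigma tI.
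\]
Since $N'=-\sigma N$ and $NI\le\frac14$, it follows that $(NJ)'\le\sigma t/2$. Put $y(t)=1/(tN(t))$. Using $N(u)\le1/u$ we have
\[
\int_0^tu\,\sigma(u)\,du=\int_0^t\log\frac{N(u)}{N(t)}\,du\le\int_0^t\log\frac1{uN(t)}\,du=t\,(1+\log y(t)).
\]
On the other hand $NJ\ge NI^2=(1-m^2)^2/(16N)$. Altogether, for $t\ge T$,
\[
\tfrac1{16}\big(1-m(t)^2\big)^2\,y(t)\le K+\tfrac12\log y(t).
\]
If the limit of $m$ were smaller than one, then $y$ would be bounded on $[T,\infty)$. By Lemma~\ref{L:ident}(c) this would give $\int_T^\infty\delta=\frac12\int_T^\infty y\,m'<\infty$, contradicting Step~1.
\smallskip

{\bf Step 3:} There is $c>0$ such that $C(x)\ge c$ for all $x>0$.
\smallskip

By Step~2 we can fix $t_0\ge T$ such that $\phi=(1-m(t_0))/2$ is smaller than $1/(5e^4)$. Let $H(t)=\int_{t_0}^t\beta$. By Lemma~\ref{L:ident} the function $\ell=(1-m)/2-tN$ is nonnegative and satisfies $\ell'=-N+2\beta tN$. As $\ell(t_0)\le\phi$, and $uN(u)\le\phi$ for $u\ge t_0$, we obtain
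\[
\int_{t_0}^tN(u)\,du\le\phi\,(1+2H(t)).
\]
For $x>t_0$, the monotonicity of $g$ and Lemma~\ref{L:cone} give
\[
\beta(x)\le g(x)P_{t_0}(x)\le g(x)E(t_0)+g(t_0)p_{t_0}(x)\le N(x)e^{2H(x)}+S_{t_0}(x).
\]
Integrating, we get $H\le1+\phi\,(1+2H)e^{2H}$. The continuous function $H$ therefore never takes the value $2$. By~\eqref{E:rates} the function $E$ is bounded away from zero, and Lemma~\ref{L:cone} gives $C(x)=\lim_{t\nearrow x}P_t(x)\ge E(x)$.
\smallskip

{\bf Step 4:} With positive probability the interval $R_1$ is never recoloured.
\smallskip

Let $\mathcal B_j$ be the event that $R_1+B_1+\dots+B_{j-1}+R_j$ is a block. Put $z=\E e^{-|R_1|}<1$ and choose $L$ with $z^L\le e^{-1}$. By Step~3 and Markov's inequality,
\[
cx\le\int_0^xC(u)\,du\le\sum_{j\le Lx}\p(\mathcal B_j)+\sum_{j>Lx}e^xz^j\le\sum_{j\le Lx}\p(\mathcal B_j)+\frac1{1-z}.
\]
Hence $\limsup_j\p(\mathcal B_j)>0$, and with positive probability infinitely many $\mathcal B_j$ occur.

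On $\mathcal B_j$ we may begin to coalesce the word $w_j=R_{-j}+B_{-j}+\dots+R_j$ by reducing the block $R_1+\dots+R_j$ to a single interval. This does not recolour $R_1$, and leaves it inside an end interval of $w_j$. Thus $\n_x(w_j)=0$ for $x\in R_1$. If this holds for infinitely many $j$, then $\n_x=0$.
\smallskip

Step~4 excludes both a tie and a win for blue.
\end{proof}

\section{Perturbations of the exponential density}\label{S:pert}

Let $\mathcal X$ be the set of $\chi\in C_c^\infty(0,1)$ with $\|\chi^{(4)}\|_\infty\le\frac14$. For $\chi\in\mathcal X$ and $\tau>0$ define
\begin{equation}\label{E:family}
f^\chi_\tau(x)=e^{-x}+\big(\chi^{(4)}+4\tau\chi^{(3)}+4\tau^2\chi^{(2)}\big)(x/\tau).
\end{equation}
The Laplace transform of the perturbation is $s^2(s+2)^2$ times that of $\tau^4\chi(x/\tau)$. For small $\tau$ the function $f^\chi_\tau$ is therefore a strictly positive probability density of mean one. On $C_c^\infty(0,1)$ we consider the antisymmetric bilinear form
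\[
\omega(\xi,\eta)=\int_0^1u\,\big(\xi^{(4)}\eta^{(3)}-\eta^{(4)}\xi^{(3)}\big)(u)\,du.
\]

\begin{prop}\label{P:pert}
For every $c>0$ there is $\tau_0>0$ such that $f^\xi_\tau\rhd f^\eta_\tau$ whenever $0<\tau\le\tau_0$ and $\xi,\eta\in\mathcal X$ satisfy $\omega(\xi,\eta)\ge c$.
\end{prop}

\begin{proof}
Let $f_R=f^\xi_\tau$, $f_B=f^\eta_\tau$ and $T=\tau^{4/5}$. We verify the assumptions of Proposition~\ref{P:ampl} in four steps. Throughout, $\tau$ is small and all implied constants are absolute.
\smallskip

{\bf Step 1:} Up to errors $O(\tau e^{-x/\tau})$, the functions $P_0-\frac12$, $Q_0-\frac12$ and $\frac12-U_0$ equal
\[
\tfrac12e^{-2x}+\xi^{(4)}(x/\tau),\qquad\tfrac12e^{-2x}+\eta^{(4)}(x/\tau)\qquad\text{and}\qquad\tfrac12e^{-2x}.
\]
In particular~\eqref{E:H} holds, and $D_0(x)=O(e^{-x/\tau})$.
\smallskip

Write $h=s(s+2)$, and let $X$ and $Y$ be the Laplace transforms of $\tau^4\xi(x/\tau)$ and $\tau^4\eta(x/\tau)$. Put
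\[
Z=(1+s)(X+Y)+(1+s)^2h^2XY.
\]
Then $(1+s)^2(1-\hat f_R\hat f_B)=h(1-hZ)$, and~\eqref{E:renewal} at $t=0$, which does not use~\eqref{E:H}, gives
\[
\hat U_0=\frac1h+\frac{(1+s)^2Z}{1-hZ},\qquad
\hat P_0=\frac{1+s}h+\frac{(1+s)Z+(1+s)^2hX}{1-hZ}.
\]
The formula for $\hat Q_0$ has $Y$ in place of $X$. The first terms are the transforms of $\frac12(1-e^{-2x})$ and $\frac12(1+e^{-2x})$.

For $j\le4$, the function with transform $s^jX$ is supported in $[0,\tau]$ and is $O(\tau^{4-j})$, and the same holds for $Y$. Hence $(1+s)^2hX$ is the transform of a function on $[0,\tau]$ equal to $\xi^{(4)}(x/\tau)+O(\tau)$. Similarly $hZ$, $(1+s)Z$ and $(1+s)^2Z$ are transforms of functions that are supported in $[0,2\tau]$ and are $O(\tau)$. Such a function has $L^1$ norm $O(\tau^2)$ with respect to the weight $e^{x/\tau}$. Expanding the geometric series, we see that division by $1-hZ$ changes a function bounded by $e^{-x/\tau}$ by $O(\tau^2e^{-x/\tau})$. This proves the claim.
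\smallskip

{\bf Step 2:} We have $\delta=O(1)$ on $[0,T]$. For $\tau\le t\le T$,
\begin{equation}\label{E:m}
\delta(t)=O(t^2)\qquad\text{and}\qquad m(t)=2\tau^3\omega(\xi,\eta)+O(t^4).
\end{equation}

Words with at least three letters have density $O(t^2)$ at length $t\le T$. So $A(t)=f_B(t)+O(t^2)$ and $C(t)=f_R(t)+O(t^2)$. Writing $F_R,F_B$ for the distribution functions, \eqref{E:EGN} gives
\[
N=\tfrac12+O(t),\qquad E=\tfrac12-F_R+O(t^2),\qquad G=\tfrac12-F_B+O(t^2).
\]
By~\eqref{E:rates} it follows that
\[
2N\delta=f_B-f_R+2(f_RF_B-f_BF_R)+O(t^2).
\]
For $t\ge\tau$ we have $f_R=f_B$ and $F_R=F_B$, and the bounds on $\delta$ follow. Since the means agree, Lemma~\ref{L:ident}(b) and~(c) yield
\[
m(t)=2\int_0^\tau u\,(f_RF_B-f_BF_R)(u)\,du+O(t^4).
\]
Write $f_R(u)=e^{-u}+\varphi_R(u)$ and $F_R(u)=1-e^{-u}+\Phi_R(u)$, and likewise for blue. Both $\varphi_R$ and $\Phi_R$ are supported in $[0,\tau]$, with
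\[
\varphi_R(u)=\xi^{(4)}(u/\tau)+O(\tau),\qquad\Phi_R(u)=\tau\xi^{(3)}(u/\tau)+O(\tau^2).
\]
The terms of the integral involving only the red perturbation sum to
\[
\int_0^\tau u\,\big((1-e^{-u})\varphi_R-e^{-u}\Phi_R\big)\,du=\tfrac32\int_0^\tau u^2\varphi_R\,du+O(\tau^4)=O(\tau^4),
\]
because $\int u^2\varphi_R=8X(0)=O(\tau^5)$. The same applies to blue. What remains is
\[
\int_0^\tau u\,(\varphi_R\Phi_B-\varphi_B\Phi_R)\,du=\tau^3\omega(\xi,\eta)+O(\tau^4).
\]

{\bf Step 3:} There is a bounded function $\bar w$ such that, for $t\le T$ and $x>t$,
\[
W_t(x)=\bar w(t)e^{-2x}+O\big(e^{-x/(t\vee\tau)}\big).
\]

Let $\bar p,\bar q,\bar v$ start from $\frac12$ and solve
\[
\bar p'=2e^{2t}C\bar v,\qquad\bar q'=2e^{2t}A\bar v,\qquad\bar v'=e^{2t}(A\bar p+C\bar q).
\]
Then $e^{-2x}(\bar p,\bar q,\bar v)$ solves the linear equations~\eqref{E:dev}, and hence so does its difference from $(p,q,v)$. Fix $t\le T$ and put $a=t\vee\tau$. At time zero the difference is $O(e^{-x/a})$ by Step~1. At times $u\le t$ it is $O(1)$ for $x\le u$, and a shift by $u$ changes the weight $e^{x/a}$ by a factor of at most $e$. Gronwall's lemma, used as in Lemma~\ref{L:cone} but with this weight, shows that the difference is $O(e^{-x/a})$ at time $t$, for all $x>0$. As $g=1+O(t)$, the claim holds with $\bar w=\bar q/g+g\bar p+2e^{2t}\bar v$.
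\smallskip

{\bf Step 4:} For $x>T$ we have $D_T(x)=\big(4\tau^3\omega(\xi,\eta)+O(T^4)\big)e^{-2x}$.
\smallskip

In this step we read $D_t(t)$ as $\delta(t)$. By Lemma~\ref{L:ident}(a) and Steps~1 and~3 we can write, for $t\le T$ and $x\ge t$,
\[
D_t(x)=\kappa(t)e^{-2x}+\Delta_t(x),
\]
where $\kappa(t)=\int_0^t\delta\bar w$ and
\begin{equation}\label{E:rem}
|\Delta_t(x)|\le Ke^{-x/\tau}+K\int_0^t|\delta(u)|\,e^{-x/(u\vee\tau)}\,du.
\end{equation}
Integration over $x>t$ gives
\begin{equation}\label{E:kappa}
\kappa(t)=2e^{2t}\Big(m(t)-\int_t^\infty\Delta_t(x)\,dx\Big).
\end{equation}
We apply~\eqref{E:rem} twice, using that $e^{-x/a}\le e^{-t/(2a)}e^{-x/t}$ whenever $x\ge t\ge2a$.

\emph{First} let $t_1=\tau^{9/10}$ and $t_1\le t\le T$. The first term of~\eqref{E:rem} and the range $u\le\tau$ contribute $e^{-x/t}$ times a factor smaller than any power of $\tau$. For $u>\tau$ we have $\delta(u)=O(u^2)$. Hence $\Delta_t(x)=O(t^3e^{-x/t})$. By~\eqref{E:m} and~\eqref{E:kappa} we get $\kappa(t)=O(t^3)$, and taking $x=t$ shows that $\delta(t)=O(t^3)$ on $[t_1,T]$.

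\emph{Second} let $t=T$. Now the whole range $u\le t_1$ is negligible in the same way, and the improved bound on $\delta$ gives $\Delta_T(x)=O(T^4e^{-x/T})$. By~\eqref{E:m} and~\eqref{E:kappa} we obtain $\kappa(T)=4\tau^3\omega(\xi,\eta)+O(T^4)$, which proves the claim.
\smallskip

Since $T^4=\tau^{16/5}$, the function $D_T$ is positive on $(T,\infty)$ once $\tau$ is small in terms of $c$.
\end{proof}

\section{Ties}\label{S:ties}

To produce ties we need to know that winning is an open condition. We use a block renormalisation of the kind employed in~\cite[Section~4]{DHP} and~\cite{BBLN}. Assume that $f_R$ and $f_B$ have mean one and that the sum of their variances is at most $V$. A word $R_{i+1}+B_{i+1}+\dots+R_{i+n}+B_{i+n}$ is said to have \emph{size} $n$. We call it \emph{good} if some sequence of recolourings within it produces a red interval, called its \emph{core}, which reaches to within distance $0.4n$ of both ends. Let $\pi_n$ be the probability that a word of size $n$ is not good.

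\begin{lemma}\label{L:open}
Red wins if and only if $\pi_n<\frac1{200}$ for some $n\ge3\cdot10^6\,V$.
\end{lemma}

\begin{proof}
Observe first that two red intervals can be merged, without recolouring either of them, if both are longer than the distance between them. Indeed, as long as there are intervals between them, the shortest of these can be recoloured.

Call a word of size $n$ \emph{regular} if its length lies in $[1.9n,2.1n]$. By Chebyshev's inequality this fails with probability at most $100V/n$. Split a word of size $12n$ into twelve parts of size $n$, and suppose that all are regular and at least eleven are good. The cores have length at least $1.1n$, and those of adjacent parts are at distance at most $0.8n$. So the cores in any run of good parts can be merged, and a run of two or more yields a red interval of length at least $3n$.

If a part which is not good has at least two parts on each side, then the two red intervals so obtained are at distance at most $2.9n$, and can be merged. If it has at most one part on some side, then the run on the other side already reaches to within $4.6n$ of both ends. In every case the long word is good. Therefore
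\[
\pi_{12n}\le66\,\pi_n^2+1200V/n.
\]
Under the condition of the lemma, induction gives $\pi_{12^jn}\le2^{-j}/200$ for all $j\ge0$.

Choose words $w_j$ of size $12^jn$ such that $w_j$ is the sixth part of $w_{j+1}$. By the Borel--Cantelli lemma, almost surely for all large $j$ every part of $w_{j+1}$ is good and regular. Starting from such an index, we successively produce cores in the other eleven parts of $w_{j+1}$ and merge them with the core of $w_j$. This gives red intervals which increase to $\R$ and are never recoloured. The resulting sequence of recolourings is complete, because it removes every endpoint, and a recolourable interval can lose its endpoints only by being recoloured. So red wins.

Conversely, suppose that red wins. We show that $\pi_n\to0$. Let $k_i$ be the smallest $k$ such that
\[
\n_x(R_{i-k}+\dots+B_{i+k})=\n_x\qquad\text{for all $x\in R_i\cup B_i$.}
\]
It is almost surely finite. In the closure of $R_1+\dots+B_n$ the expected total length of the blue intervals is at most
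\[
\sum_{i=1}^n\E\big[\,|R_i|+|B_i|\,;\,k_i\ge i\wedge(n+1-i)\big],
\]
which is $o(n)$ by stationarity and dominated convergence. With probability tending to one, the word is thus regular and the blue length in its closure is at most $0.1n$.

The lengths in the closure have no interior local minimum. Hence every red interval, unless it is the longest interval of all, has a longer blue neighbour. Each blue interval serves at most two red ones in this way, so these red intervals have total length at most $0.2n$. On the event above, the longest interval is therefore red and covers all but $0.3n$ of the word, which is then good.
\end{proof}

We also use the Poincar\'e--Miranda theorem, see~\cite{Ku}. It states that a continuous map $F\colon[-1,1]^d\to\R^d$ has a zero if, for every $e$, its $e$th coordinate is nonpositive on the face $\{\theta_e=-1\}$ and nonnegative on the face $\{\theta_e=1\}$.

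\begin{proof}[Proof of Theorem~\ref{T:main}]
As in McGarvey's construction of voting paradoxes~\cite{Mc}, we treat each pair of vertices separately. Choose disjoint open intervals $I_{ij}\subset(0,1)$ for $1\le i<j\le k$. Integration by parts gives
\[
\omega(\xi,\eta)=\int_0^1\big(2u\,\xi^{(4)}+\xi^{(3)}\big)\,\eta^{(3)}\,du.
\]
Suppose that $\xi\in C_c^\infty(I_{ij})$ and that this vanishes for all $\eta\in C_c^\infty(I_{ij})$. Then the bracket is a polynomial on $I_{ij}$ with compact support, and so it is zero. This makes $\sqrt u\,\xi^{(3)}$ constant, and hence $\xi=0$. We can therefore choose $\xi_{ij},\eta_{ij}\in C_c^\infty(I_{ij})$ with $\omega(\xi_{ij},\eta_{ij})>0$. After scaling, their fourth derivatives are bounded by $\frac14\wedge\frac\eps2$.

For $\theta=(\theta_{ij})_{i<j}$ with entries in $[-1,1]$, define
\[
\chi_i=\sum_{j>i}\theta_{ij}\,\xi_{ij}+\sum_{j<i}\eta_{ji}\in\mathcal X,\qquad f_i=f_\tau^{\chi_i}.
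\]
If $i<j$, the supports of $\chi_i$ and $\chi_j$ can meet only in $I_{ij}$, so that
\[
\omega(\chi_i,\chi_j)=\theta_{ij}\,\omega(\xi_{ij},\eta_{ij}).
\]
The densities $f_i$ are distinct, because $\eta_{ij}$ is not a multiple of $\xi_{ij}$ and $\chi\mapsto f^\chi_\tau$ is injective. For small $\tau$ they have mean one and satisfy the bounds in the theorem. By Proposition~\ref{P:pert} we can fix $\tau$ so small that, in addition, for every $\theta$,
\begin{equation}\label{E:faces}
\theta_{ij}=1\ \text{ implies }\ f_i\rhd f_j,\qquad\theta_{ij}=-1\ \text{ implies }\ f_j\rhd f_i.
\end{equation}

For every pair $i<j$ joined by an arc, fix $\theta_{ij}=\pm1$ according to the direction of the arc. If the graph is a tournament, this completes the proof. Otherwise the coordinates belonging to nonadjacent pairs range over a cube $\Theta$. For such a pair let
\[
\Theta_{ij}^+=\{\theta\in\Theta\colon f_i\rhd f_j\},\qquad\Theta_{ij}^-=\{\theta\in\Theta\colon f_j\rhd f_i\}.
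\]
The densities depend continuously on $\theta$ in $L^1$, so each $\pi_n$ is continuous in $\theta$. Their variances are uniformly bounded. By Lemma~\ref{L:open} the disjoint sets $\Theta_{ij}^\pm$ are therefore open in $\Theta$, and by~\eqref{E:faces} they contain the faces $\{\theta_{ij}=\pm1\}$. The continuous function
\[
F_{ij}(\theta)=\operatorname{dist}(\theta,\Theta\setminus\Theta_{ij}^+)-\operatorname{dist}(\theta,\Theta\setminus\Theta_{ij}^-)
\]
is positive on $\Theta_{ij}^+$ and negative on $\Theta_{ij}^-$. By the Poincar\'e--Miranda theorem these functions have a common zero. For this value of $\theta$ every nonadjacent pair ties, while~\eqref{E:faces} gives the required winner for every adjacent pair.
\end{proof}

\end{document}
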